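# A short proof of the tight discrepancy bound for arithmetic progressions in grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Xu and Zhou proved that arithmetic progressions in $[N]^d$ have discrepancy $\Theta_d(N^{d/(2d+2)})$. We give a short, self-contained proof that uses no partial colourings, no geometry of numbers and no induction on $d$. The same proof gives the tight bound for boxes with arbitrary side lengths, which they conjectured.

## 1. Introduction

Let $\Omega=[N_1]\times\dots\times[N_d]$, and let $\mathcal A$ be the family of progressions $\{a,a+b,\dots,a+(\ell-1)b\}\subseteq\Omega$ with $b\in\mathbb Z^d\setminus\{0\}$. For a function $\chi$ on $\Omega$, write $\chi(S)=\sum_{p\in S}\chi(p)$. Put

$$
\operatorname{disc}(\mathcal A)=\min_{\chi:\Omega\to\{\pm1\}}\ \max_{A\in\mathcal A}|\chi(A)|,
\qquad
R=\max_{\emptyset\ne I\subseteq[d]}\Big(\prod_{i\in I}N_i\Big)^{\frac1{2|I|+2}}.
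$$

For the cube $[N]^d$ we have $R=N^{d/(2d+2)}$.

### Previous results

For $d=1$, Roth [9] proved the lower bound of order $N^{1/4}$. Beck [1] matched it up to logarithmic factors, and Matoušek and Spencer [8] removed those factors. For cubes in every dimension, Valkó [10] proved the lower bound $c_dR$ and the upper bound $O_d(R\log^{5/2}N)$.

The main theorem of Fox, Xu and Zhou [3] is that $\operatorname{disc}(\mathcal A)=\Theta_d(R)$ for cubes. More generally, they proved the upper bound $O_d(R/\delta)$ when $|\Omega|\le(\min_i N_i)^{d+1-\delta}$, in which case $R=|\Omega|^{1/(2d+2)}$. For arbitrary boxes they proved the lower bound $c_dR$ and the upper bound $O_d(R\log|\Omega|/\log\log|\Omega|)$, and conjectured that the lower bound is tight.

Li and Nikolov [7] used factorization norms to obtain $O_d(R\sqrt{\log|\Omega|})$ for all boxes. Their argument is simpler, but it does not recover the tight bound for cubes. To my knowledge, [3] contains the only previous proof of that bound for $d\ge2$, and the conjecture has remained open.

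### Results

**Theorem 1.** *For all positive integers $d,N_1,\dots,N_d$,*

$$
2^{-d-3}R\ \le\ \operatorname{disc}(\mathcal A)\ \le\ 52000\,d\,R.
$$

This contains Theorems 1.1–1.3 of [3] and proves the conjecture made there. It also reduces the constant in the upper bound from exponential in a power of $d$ to linear in $d$. The upper bound follows from a general colouring criterion.

**Theorem 2.** *Let $\mathcal S$ be a family of nonempty subsets of a finite set $\Omega$, and let $\Delta_S>0$ for each $S\in\mathcal S$. Suppose that*

$$
\sum_{S\ni p}\frac{\exp(-\Delta_S^2/|S|)}{\Delta_S^2}\le1\qquad\text{for every }p\in\Omega. \tag{1}
$$

*Then some $\chi:\Omega\to\{\pm1\}$ satisfies $|\chi(S)|\le200\Delta_S$ for all $S\in\mathcal S$.*

### Why the proof is simpler

The proofs in [8] and [3] colour a constant fraction of the points at a time, using the entropy method. To make the errors of the successive rounds summable, they must show that an arbitrary sparse subset of the grid meets few progressions in many points. This is the hard part of [3] (Lemma 3.5 and all of Section 4). It is proved by induction on $d$, using Minkowski's theorem and lattice basis reduction, with a counting result of [8] as the base case.

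Theorem 2 colours all the points at once, so sparse subsets never appear. The only count we need is the number of integer points in a box.

### What is new and what is borrowed

Section 2 contains two elementary lemmas from the recent solution of the Komlós conjecture. They are due to Karingula and Lovett [6], who simplified the proof of Guo, Fang and Lu [4]. That proof builds on Banaszczyk [2] and on work of Smirnov and Vershynin (see [4]). We prove both lemmas in full.

The Komlós theorem gives Theorem 2 without the exponential factor in (1). We need that factor to handle the many short progressions. The new step, in Section 3, obtains it by clipping a random sum before adding noise. The dyadic decomposition in Section 4 is the standard one, as in [8, 3]. The lower bound in Section 5 is Roth's argument as extended in [10, 3], and is included for completeness.

Besides Parseval's identity, the only result we quote is Hoeffding's inequality [5]: a sum $W$ of $n$ independent mean-zero variables with values in $[-3,3]$ satisfies $\Pr(|W|\ge k)\le2e^{-k^2/(18n)}$ for $k>0$.

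## 2. Two lemmas on almost invariant distributions

All random vectors below take finitely many values. If $U,V$ have mass functions $P,Q$, their total variation distance is

$$
\operatorname{TV}(U,V)=\tfrac12\sum_y|P(y)-Q(y)|=1-\sum_y\min\{P(y),Q(y)\}.
$$

We use three standard consequences of the first formula. The distance satisfies the triangle inequality. It does not increase when the same function is applied to both vectors, or the same independent noise is added to both. Finally, it is at most the average distance between the conditional laws given a third variable.

**Lemma 3** ([6], after [4]). *Let $Y$ be a random vector in $\mathbb R^m$, and let $K$ be the convex hull of its support. Suppose that $a_1,\dots,a_n\in\mathbb R^m$ satisfy $\operatorname{TV}(Y,Y+a_j)\le\frac13$ for all $j$. Then there are signs $\varepsilon_j\in\{\pm1\}$ with*

$$
\mathbb EY+\tfrac16\sum_{j=1}^n\varepsilon_ja_j\in K.
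$$

*Proof.* We use induction on $n$, for all $m$ simultaneously. For $n=0$ the claim is that $\mathbb EY\in K$, which is clear.

Let $n\ge1$ and $v=a_n/6$. For a finitely supported $H:\mathbb R^m\to[0,\infty)$, define $H^*$ on $\mathbb R^m\times\{0,1\}\subset\mathbb R^{m+1}$ by

$$
H^*(y,0)=\tfrac12\max\{H(y-3v),H(y+3v)\},\qquad
H^*(y,1)=\tfrac12\min\{H(y-3v),H(y+3v)\}.
$$

The map $H\mapsto H^*$ preserves total mass, is monotone, and commutes with translations in $y$.

Let $P$ be the mass function of $Y$. Since $P^*(y,0)+P^*(y,1)=\frac12\big(P(y-3v)+P(y+3v)\big)$, the distribution $P^*$ has mean $(\mathbb EY,h)$, where

$$
h=\sum_yP^*(y,1)=\tfrac12\big(1-\operatorname{TV}(Y,Y+a_n)\big)\ge\tfrac13.
$$

For $j<n$, the function $H=\min\{P,P(\cdot-a_j)\}$ has mass at least $\frac23$. So does $H^*$, which lies below both $P^*$ and its translate by $(a_j,0)$. Hence these two distributions are at distance at most $\frac13$. By induction there are signs $\varepsilon_1,\dots,\varepsilon_{n-1}$ such that

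$$
(z,h)\in\operatorname{conv}(\operatorname{supp}P^*),\qquad\text{where } z=\mathbb EY+\tfrac16\sum_{j<n}\varepsilon_ja_j.
$$

Call $(y,t)$ *good* if there is a closed interval $J\subseteq[-3,3]$ of length $6t$ with $y+Jv\subseteq K$. Good points form a convex set, because $K$ is convex and we can average the intervals. Every point of $\operatorname{supp}P^*$ is good: take $J=[-3,3]$ if $t=1$, and one of $J=\{-3\}$, $J=\{3\}$ if $t=0$.

Thus $(z,h)$ is good. Its interval lies in $[-3,3]$ and has length $6h\ge2$, so it contains some $\varepsilon_n\in\{\pm1\}$. Then $z+\varepsilon_nv\in K$, as required. ∎

The second lemma is a discrete version of the tent distribution in [6].

**Lemma 4.** *For any positive integers $k_1,\dots,k_m$ there is a mean-zero random vector $Z\in\mathbb Z^m$ with $|Z_j|\le k_j$ for all $j$, such that*

$$
\operatorname{TV}(Z,Z+u)\le\Big(3\sum_j\frac{u_j}{k_j^2}\Big)^{1/2}\qquad\text{for all }u\in\{0,1\}^m.
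$$

*Proof.* The function $\max\{k-|z|,0\}$ on $\mathbb Z$ has squared $\ell_2$-norm $(2k^3+k)/3$. It has exactly $2k$ nonzero increments, each equal to $\pm1$. Its normalization $f_k$, with $\|f_k\|_2=1$, therefore satisfies

$$
\langle f_k,f_k(\cdot-1)\rangle=1-\tfrac12\|f_k-f_k(\cdot-1)\|_2^2=1-\frac3{2k^2+1}.
$$

Let $F(z)=\prod_jf_{k_j}(z_j)$, and let $Z$ have the symmetric mass function $F^2$. For $G=F(\cdot-u)$,

$$
\langle F,G\rangle=\prod_j\Big(1-\frac{3u_j}{2k_j^2+1}\Big)\ge1-\frac32\sum_j\frac{u_j}{k_j^2}.
$$

Hence $\|F-G\|_2^2\le3\sum_ju_j/k_j^2$. By Cauchy–Schwarz,

$$
\operatorname{TV}(Z,Z+u)=\tfrac12\|F^2-G^2\|_1\le\tfrac12\|F-G\|_2\|F+G\|_2\le\|F-G\|_2. \qquad ∎
$$

## 3. Proof of Theorem 2

Let $a_p\in\{0,1\}^{\mathcal S}$ be the incidence vector of the point $p$, so that $(a_p)_S=1$ exactly when $p\in S$. We need a random vector in a small box whose law changes little under translation by any $a_p$. The vector of set sums of a random weighting of $\Omega$ has this invariance, but it is occasionally large. We clip it to the box and add noise to hide the effect of clipping.

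Condition (1) forces $\Delta_S\ge\frac12$, since otherwise a single term would exceed $4e^{-1/4}>1$. So $k_S=\lceil14\Delta_S\rceil$ is at most $16\Delta_S$. For $x:\Omega\to\mathbb Z$, define the vector $\phi(x)\in\mathbb Z^{\mathcal S}$ of clipped sums by

$$
\phi(x)_S=\max\{-k_S,\min\{x(S),k_S\}\}.
$$

Let $X$ be uniform on $\{-3,\dots,3\}^\Omega$. Independently, let $Z$ be given by Lemma 4 for the integers $k_S$. Set

$$
Y=\phi(X)+Z.
$$

Then $|Y_S|\le2k_S$ always, and $\mathbb EY=0$ because $\phi$ is odd.

Fix $p\in\Omega$ and let $e_p$ be its indicator function. We compare both $Y$ and $Y+a_p$ with $Y'=\phi(X+e_p)+Z$. First,

$$
\operatorname{TV}(Y,Y')\le\operatorname{TV}(X,X+e_p)=\tfrac17.
$$

Second, $Y+a_p=Y'+u$, where

$$
u=a_p-\big(\phi(X+e_p)-\phi(X)\big)\in\{0,1\}^{\mathcal S}.
$$

The vector $u$ depends only on $X$, and $u_S=1$ is possible only if $p\in S$ and $|X(S)|\ge k_S$. By Hoeffding's inequality, the latter event has probability at most $2\exp(-\Delta_S^2/|S|)$. Conditioning on $X$, and then using Lemma 4, Jensen's inequality and (1), we get

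$$
\operatorname{TV}(Y',Y+a_p)
\le\mathbb E\Big[\Big(3\sum_S\frac{u_S}{k_S^2}\Big)^{1/2}\Big]
\le\Big(6\sum_{S\ni p}\frac{\exp(-\Delta_S^2/|S|)}{(14\Delta_S)^2}\Big)^{1/2}
\le\frac{\sqrt6}{14}.
$$

Thus $\operatorname{TV}(Y,Y+a_p)\le(2+\sqrt6)/14<\frac13$ for every $p$. By Lemma 3, there are signs $\chi(p)$ such that $\frac16\sum_p\chi(p)a_p$ lies in the convex hull of the support of $Y$. Its coordinate at $S$ is $\chi(S)/6$, so $|\chi(S)|\le12k_S\le200\Delta_S$. ∎

## 4. The upper bound in Theorem 1

Put $L=R^2\ge1$, so that $\prod_{i\in I}(N_i/L)\le L$ for every $I\subseteq[d]$. For $r>0$, let $B(r)$ be the set of nonzero $b\in\mathbb Z^d$ with $|b_i|\le rN_i/L$ for all $i$. Expanding the product gives

$$
|B(r)|\le\prod_{i=1}^d\Big(1+\frac{2rN_i}L\Big)-1\le L\big((1+2r)^d-1\big). \tag{2}
$$

**Blocks.** Throughout this section, $s$ ranges over $1,2,4,\dots$. For each $b\ne0$, the box $\Omega$ splits into maximal progressions with difference $b$. For each $s$, cut each of these, starting from its first point, into consecutive *blocks* of $s$ points, and discard any shorter remainder. Let $\mathcal S$ be the set of all distinct blocks.

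By binary expansion, an initial segment of a maximal progression is a disjoint union of blocks of distinct sizes. Every $A\in\mathcal A$ is the difference of two nested initial segments. Hence $\chi(A)$ is a signed sum of values $\chi(S)$, with at most two blocks $S$ of each size.

**Degrees.** Write $t=4d^2L/s$. A block of size $s\ge2$ and difference $b$ has $|b_i|\le N_i/(s-1)\le2N_i/s$, so $b\in B(2L/s)$. For each $b$, a given point lies in at most one block of size $s$. By (2), the number of blocks of size $s$ containing a given point is at most

$$
L\big((1+t/d^2)^d-1\big)\le L\,t\,e^{2\sqrt t}. \tag{3}
$$

Here we used $(1+y)^d-1\le dy(1+y)^d$ and $1+y\le(1+\sqrt y)^2\le e^{2\sqrt y}$. The bound (3) also holds for $s=1$, when there is just one such block.

**Applying Theorem 2.** Give every block of size $s$ the allowance

$$
\Delta_s=10\,dR\,w_s,\qquad w_s=\min\{t,1/t\}^{1/4}.
$$

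The weights $w_s\le1$ decay geometrically on both sides of $t=1$, so

$$
\sum_sw_s^2\le\sum_sw_s\le\frac2{1-2^{-1/4}}<13.
$$

We have $\Delta_s^2\ge100Lw_s^2$ and $\Delta_s^2/s=25\,tw_s^2$. By (3), the blocks of size $s$ contribute at most

$$
\frac{t}{100\,w_s^2}\exp\big(2\sqrt t-25\,tw_s^2\big)
$$

to the sum in (1). There are two cases.

- If $t\le1$, then $w_s^2=\sqrt t$, and the contribution is at most $e^2w_s^2/100$.
- If $t>1$, then $w_s^2=1/\sqrt t$, and the contribution is at most $t^2e^{-23\sqrt t}\,w_s^2/100\le w_s^2/100$.

The total is at most $13e^2/100<1$, so (1) holds. Theorem 2 gives a colouring $\chi$ such that every $A\in\mathcal A$ satisfies

$$
|\chi(A)|\le2\sum_s200\Delta_s\le52000\,dR. \qquad ∎
$$

## 5. The lower bound in Theorem 1

Take any colouring $\chi$ of $\Omega$, extend it by zero to $\mathbb Z^d$, and put $T=\max_{A\in\mathcal A}|\chi(A)|$. Let $\ell=\lceil L/4\rceil$ and $\widehat\chi(\theta)=\sum_x\chi(x)e^{-2\pi\mathrm i\,x\cdot\theta}$. By Parseval's identity,

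$$
E:=\sum_{b\in B(1)}\sum_{x\in\mathbb Z^d}\Big|\sum_{j=0}^{\ell-1}\chi(x+jb)\Big|^2
=\int_{[0,1]^d}|\widehat\chi(\theta)|^2\sum_{b\in B(1)}\Big|\sum_{j=0}^{\ell-1}e^{2\pi\mathrm i\,jb\cdot\theta}\Big|^2\,d\theta.
$$

A progression meets $\Omega$ in a progression or in the empty set, so each sum $\sum_j\chi(x+jb)$ has modulus at most $T$. For fixed $b$, this sum is nonzero for at most $\prod_i\big(N_i+(\ell-1)|b_i|\big)\le(5/4)^d|\Omega|$ values of $x$. Also $|B(1)|\le3^dL$ by (2). Therefore

$$
E\le4^dL\,|\Omega|\,T^2.
$$

For the reverse estimate, fix $\theta$ and let $I$ attain the maximum defining $R$. The number of integer points $a$ with $0\le a_i\le N_i/L$ for all $i$ exceeds $\prod_{i\in I}(N_i/L)=L$. By the pigeonhole principle, two of them have values $a\cdot\theta$ within $1/L$ of each other modulo $1$. Their difference is a vector $b\in B(1)$ with $b\cdot\theta$ within $1/L$ of an integer.

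For this $b$, the numbers $e^{2\pi\mathrm i\,jb\cdot\theta}$ with $0\le j<\ell$ lie on an arc of angle at most $2\pi(\ell-1)/L\le\pi/2$. Their sum therefore has modulus at least $\ell/\sqrt2$. Since $\int|\widehat\chi|^2=|\Omega|$, we obtain

$$
E\ge\frac{\ell^2}2|\Omega|\ge\frac{L^2}{32}|\Omega|.
$$

Comparing the two estimates gives $T^2\ge4^{-d}L/32$, and so $T\ge2^{-d-3}R$. This completes the proof of Theorem 1. ∎

## References

1. J. Beck, Roth's estimate of the discrepancy of integer sequences is nearly sharp, *Combinatorica* 1 (1981), 319–325.
2. W. Banaszczyk, Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, *Random Structures & Algorithms* 12 (1998), 351–360.
3. J. Fox, M. W. Xu and Y. Zhou, Discrepancy of arithmetic progressions in grids, *Mathematika* 70 (2024). Numbering follows the arXiv version of October 2021.
4. S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189 (2026).
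5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. S. R. Karingula and S. Lovett, An elementary proof of the Komlós conjecture, arXiv:2609.20979 (2026).
7. L. Li and A. Nikolov, Discrepancy of arithmetic progressions in boxes and convex bodies, arXiv:2504.12598 (2025).
8. J. Matoušek and J. Spencer, Discrepancy in arithmetic progressions, *J. Amer. Math. Soc.* 9 (1996), 195–204.
9. K. F. Roth, Remark concerning integer sequences, *Acta Arith.* 9 (1964), 257–260.
10. B. Valkó, Discrepancy of arithmetic progressions in higher dimensions, *J. Number Theory* 92 (2002), 117–130.
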